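\documentclass[aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp critical field and proof of vortex nucleation for elongated Bose-Einstein condensates in a synthetic magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hydrodynamic theory attributes vortex nucleation in a synthetic magnetic field to a dynamical instability, located by diagonalizing low-order perturbations of the Thomas-Fermi state [Taylor {\it et al.}, arXiv:1011.4315]. We prove this mechanism for the full three-dimensional Gross-Pitaevskii equation, at every repulsive coupling, in a harmonic channel and in sufficiently elongated harmonic traps. Energetic and dynamical stability are lost at the same field, which is given by a variational formula. Beyond it, arbitrarily weak perturbations bring two rows of vortices to within a fixed distance of the axis, without any dissipation.
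\end{abstract}

\maketitle

Synthetic gauge fields let neutral atoms play the part of charged particles. They offer a route to quantum Hall physics in a Bose-Einstein condensate (BEC) that does not rely on spinning the trap. That route begins with the entry of vortices into a cloud which has none, and Lin {\it et al.}~\cite{Lin} observed this entry above a critical synthetic flux. Theory has to say what fixes the critical field, and why vortices appear once it is exceeded.

For rotating traps two explanations have been developed. One is energetic: a surface mode acquires negative energy \cite{Anglin}. The other is dynamical: a mode of the Thomas-Fermi (TF) stationary state grows exponentially \cite{Recati,SinhaCastin}. Simulations show vortices arriving from the dilute outskirts of the cloud \cite{Kasamatsu,Parker}. Taylor {\it et al.}~\cite{Taylor} carried the dynamical explanation over to synthetic fields and found good agreement with Ref.~\cite{Lin}. Their analysis omits the quantum pressure, keeps polynomial perturbations of degree at most five, and infers the vortices by analogy with rotation. The two kinds of instability are in general distinct \cite{Jackson}. In a round trap, for example, Larmor's theorem keeps every frequency of the axisymmetric vortex-free state real, even when some modes have negative energy.

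More is known about channels. Sinha and Shlyapnikov \cite{SS} found, within the lowest Landau level (LLL), that a roton softens and becomes unstable. The resulting vortex rows and the strongly anisotropic limit were studied in Refs.~\cite{Rows}. Mukherjee {\it et al.}~\cite{Mukherjee} observed the instability of an untrapped strip and the vortex streets that follow it. They analyzed the LLL and hydrodynamic limits and treated intermediate couplings numerically. Rigorous work on the Gross-Pitaevskii equation (GPE) has determined when the ground state contains a vortex \cite{Ignat}, and has constructed special solutions with prescribed vortex creation and reconnection \cite{Enciso}. We know of no proof that the instability of a vortex-free trapped state produces vortices.

Here we give such a proof and determine the threshold exactly. We use neither the TF nor the LLL approximation, and we retain all modes. Theorem 1 shows that in a channel the energetic and dynamical thresholds coincide at every coupling. Theorem 2 shows that the instability nucleates vortices. Theorem 3 extends both conclusions to the traps of Ref.~\cite{Taylor} with ellipticity close to one.

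We set $\hbar=m=1$ and absorb the coupling $g>0$ into the wave function, so that $|\psi|^2$ is the mean-field energy. In the Landau gauge, with cyclotron frequency $B\ge0$, the GPE reads
\begin{gather}
i\partial_t\psi=(H-\mu+|\psi|^2)\psi, \label{gpe}\\
H=\tfrac12(-i\partial_x+By)^2-\tfrac12\nabla_\perp^2+\tfrac12(\eta^2x^2+\omega^2y^2+\omega_z^2z^2), \nonumber
\end{gather}
where $\nabla_\perp=(\partial_y,\partial_z)$ and $\omega_z>0$. In Ref.~\cite{Taylor}, $\eta^2=(1-\epsilon)\omega_\perp^2$ and $\omega^2=(1+\epsilon)\omega_\perp^2$. An effective mass along $x$, as in the experiment, is removed by rescaling $x$, which only changes $B$ and $\eta$. The energy is $\cE=\ip{\psi}{(H-\mu)\psi}+\frac12\int|\psi|^4$.

Let $\Sigma^j$ be the space of functions with $j$ square-integrable derivatives and with $(\eta^2x^2+y^2+z^2)^{j/2}\psi\in L^2$. For $\eta=0$ we take its elements periodic in $x$ and integrate over one period. When $\omega>0$, $\Sigma^j$ is the domain of $H^{j/2}$. Both $\Sigma^2$ and $\Sigma^3$ are algebras of bounded continuous functions. Solutions are understood to be continuous in $\Sigma^1$ and to conserve $\cE$. The positive constants $c$ and $C$ may change from line to line.

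The linearized problem is simplified by a symmetry. Let $P$ be the reflection $y\to-y$. Equation~(\ref{gpe}) has the time-reversing symmetry $T\psi=P\bar\psi$. Consider a stationary state with $T\Psi=\Psi$, and write a perturbation as $p+iq$ with $Tp=p$ and $Tq=q$. Then $\bar p=Pp$ and $\bar q=Pq$, so to first order
\begin{equation}
\dot p=H_-q,\qquad \dot q=-H_+p,\qquad H_\pm=H-\mu+2|\Psi|^2\pm\Psi^2P. \label{lin}
\end{equation}
The operators $H_\pm$ are self-adjoint and commute with $T$. The quadratic part of $\cE$ is the conserved form $\ip{p}{H_+p}+\ip{q}{H_-q}$. We use the following standard criterion (compare Ref.~\cite{Grillakis}).

{\it Lemma 1. Let $H_\pm$ have compact resolvents and bounded difference, and let $H_+\ge0$. If $H_-\ge0$, no mode of Eq.~(\ref{lin}) grows exponentially. If $\ip{q}{H_-q}<0$ for some $q\perp\ker H_+$, there is a mode proportional to $e^{\Gamma t}$ with $\Gamma>0$, where}
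\begin{equation}
-\Gamma^2=\min_{q\perp\ker H_+}\frac{\ip{q}{H_-q}}{\ip{q}{H_+^{-1}q}}. \label{rate}
\end{equation}

For the first statement, the conserved form must vanish on a growing mode. This forces $H_+p=H_-q=0$, a contradiction. For the second, any $q$ with $\ip{q}{H_-q}<0$ obeys $\ip{q}{H_+q}\le C\|q\|^2$. The Cauchy-Schwarz inequality then gives $\|q\|^2\le C\ip{q}{H_+^{-1}q}$. Hence the quotient is bounded below, with
\begin{equation}
\Gamma^2\le C\,|\min\operatorname{spec}H_-|, \label{small}
\end{equation}
and its minimum is attained by compactness. The minimizer satisfies $H_+H_-q=-\Gamma^2q$, and $p=H_-q/\Gamma$ completes the mode.

We first apply this to the channel, $\eta=0$. Define
\[
\Omega^2=\omega^2+B^2,\qquad h=-\tfrac12\nabla_\perp^2+\tfrac12(\Omega^2y^2+\omega_z^2z^2),\qquad E_0=\tfrac12(\Omega+\omega_z).
\]
For $\Delta=\mu-E_0>0$ the equation $(h-\mu+f^2)f=0$ has exactly one positive decaying solution $f(y,z)$. It minimizes $\ip{f}{hf}+\frac12\int f^4$ at fixed $n=\int f^2$, and it is smooth and even, with Gaussian decay \cite{LSY}. The maximum principle gives $\rho_0=\max f^2\le\mu$. This is the vortex-free state, and it carries the shear flow $By\,\hat x$.

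The operator $L=h-\mu+f^2$ is nonnegative, with kernel spanned by $f$. At wave number $k$ along $x$,
\begin{equation}
H_\pm(k)=K_\pm+kBy+\tfrac12k^2,\qquad K_\pm=L+f^2(1\pm P)\ge0. \label{fibre}
\end{equation}
Minimizing over $k$ shows that $H_-(k)\ge0$ for all $k$ exactly when $B\le b$, where
\begin{equation}
b^2=\inf_{\|u\|=1}\frac{2\ip{u}{K_-u}}{\ip{u}{yu}^2}. \label{b}
\end{equation}
The infimum runs over real $u(y,z)$ with nonzero denominator. It depends only on $\Omega$, $\omega_z$ and $\mu$, that is, on the density profile.

{\it Theorem 1. Let $\eta=0$, $\omega\ge0$ and $\mu>E_0$. If $B\le b$, no mode grows exponentially at any wave number. If $B<b$, then $f$ is also nonlinearly stable in $\Sigma^1$, up to a constant phase, for every period. If $B>b$, there is a purely growing mode for an open set of wave numbers. Moreover, for every $a\ne0$,}
\begin{equation}
\Big(\sqrt{\Omega^2+\rho_0^2}-\rho_0\Big)^2\le b^2\le\Omega^2-\frac{2I(a)}{na^2},\qquad I(a)=\int\big(f^4-2f^2f_a^2+f^2f_af_{-a}\big), \label{bounds}
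\end{equation}
{\it where $f_a(y,z)=f(y+a,z)$. In particular, $0<b<\Omega$.}

The key to the proof is that the lowest eigenvalues $\lambda_\pm(k)$ of $H_\pm(k)$ are strictly ordered:
\begin{equation}
\lambda_-(k)<\lambda_+(k)\qquad\text{for all }k\text{ and }B. \label{order}
\end{equation}
This follows from a Perron-Frobenius argument. Because $f^2P$ preserves positivity, every real $u$ satisfies $\ip{|u|}{H_-|u|}\le\ip{u}{H_\pm u}$. Thus $\lambda_-\le\lambda_+$, and the modulus of a real ground state of $H_-(k)$ is again a ground state. A nonnegative ground state obeys $(H_-+f^2P-\lambda_-)u=f^2Pu\ge0$. The operator on the left is a local Schr\"odinger operator, so $u>0$ by the strong maximum principle. Every real ground state therefore has one sign, and $\lambda_-$ is simple. If $\lambda_+=\lambda_-$, a real ground state $u$ of $H_+$ would have $|u|$ as a ground state of $H_-$, and so would also have one sign. But then $\lambda_+-\lambda_-=2\int f^2uPu/\|u\|^2>0$. This proves Eq.~(\ref{order}).

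For $B\le b$ both operators are now nonnegative, and Lemma 1 excludes growth. For $B<b$, linearity of Eq.~(\ref{fibre}) in $B$ gives
\begin{equation}
H_\pm(k)\ge(1-B/b)\big(K_\pm+\tfrac12k^2\big). \label{coer}
\end{equation}
Here $K_+>0$, and the kernel of $K_-$ is the phase mode $f$. On a periodic cell the quadratic part of $\cE$ therefore controls the squared $\Sigma^1$ distance from the circle of states $e^{i\vartheta}f$. The remainder is of cubic order by the Sobolev inequality, so conservation of $\cE$ gives stability. In particular, consider a perturbation of size $\delta$ and a bounded part of the $(y,z)$ plane. At any time, the lines parallel to the axis have no zeros and no phase winding, except for a set of area $O(\delta^2)$.

For $B>b$ the set $\cK=\{k>0:\lambda_-(k)<0\}$ is open and nonempty, since $\lambda_\pm$ are even and continuous. Because $\lambda_-(0)=0$, we have $\lambda_-=0<\lambda_+$ at every boundary point of $\cK$. At nearby points of $\cK$ we have $\lambda_-<0<\lambda_+$, and Lemma 1 supplies the growing mode.

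For the upper bound in Eq.~(\ref{bounds}) we insert $u=f_a/\sqrt n$ into Eq.~(\ref{b}). The equation for $f$ gives $Lf_a=(-\Omega^2ay-\frac12\Omega^2a^2+f^2-f_a^2)f_a$. Hence $\ip{u}{yu}=-a$ and $\ip{u}{K_-u}=\frac12\Omega^2a^2-I(a)/n$. Since $I(a)\to\int f^4$ as $a\to\infty$, we obtain $b<\Omega$.

For the lower bound, let $\beta>0$ solve $\beta^2+2\beta\rho_0=\Omega^2$. The identities $(L+2f^2)\partial_yf=-\Omega^2yf$ and $L(yf)=-\partial_yf$ give
\[
(L+2f^2+\beta)(-\partial_yf-\beta yf)=2\beta(\rho_0-f^2)\,yf .
\]
The function in the second bracket vanishes at $y=0$, and the operator is positive. The maximum principle shows that $W=-\partial_y\ln f\ge\beta y$ for $y>0$. Now split $u$ into its even and odd parts in $y$, so that $\ip{u}{K_-u}=\ip{u_e}{Lu_e}+\ip{u_o}{(L+2f^2)u_o}$. Replacing $u$ by $|u_e|+\operatorname{sgn}(y)|u_o|$ preserves this form and the norm, and does not decrease $|\ip{u}{yu}|$. After the replacement,
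\[
2\ip{u}{K_-u}\ge\int f^2|\nabla_\perp(u/f)|^2\ge\|\partial_yu+Wu\|^2\ge\ip{u}{Wu}^2\ge\beta^2\ip{u}{yu}^2 .
\]
Thus $b\ge\beta$, which completes the proof of Theorem 1.

The bounds have simple consequences. The channel is stable whenever $2\rho_0B<\omega^2$, and unstable whenever $\omega^2<2I(a)/(na^2)$ for some $a$. The untrapped strip, $\omega=0$, is therefore unstable at every coupling, as the results of Ref.~\cite{Mukherjee} indicate. For a Gaussian profile $I(a)=(1-e^{-\Omega a^2/2})^2\int f^4$, and the second condition becomes the LLL roton criterion \cite{SS}.

The threshold is also always reached when $B$ is raised at fixed $\omega>0$, $\omega_z$ and $n$. Small fields are stable by the first condition. At large fields a Gaussian trial state gives $\ip{f}{hf}+\frac12\int f^4\le nE_0+C\Omega^{1/2}$. It follows that $\rho_0\le C\Omega$, $\int y^2f^2\le C/\Omega$ and $\int z^2f^2\le C\Omega^{1/2}$. Half of the atoms then occupy an area $O(\Omega^{-1/4})$, so $\int f^4\ge c\,\Omega^{1/4}$. On the other hand, $\int f^2f_1^2\le2\rho_0\int_{|y|\ge1/2}f^2\le C$. Hence $I(1)\to\infty$, and all sufficiently strong fields are unstable.

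We next show that the instability makes vortices. We detect a vortex by a contractible closed curve on which $\psi\neq0$ and around which the phase increases by $2\pi$. Every surface spanning such a curve contains a zero of $\psi$, and the circulation survives uniformly small changes of $\psi$.

{\it Theorem 2. Let $\eta=0$, $\omega>0$ and $B>b$. There is a nonempty open set of wave numbers $k>0$, each with a growth rate $\Gamma>0$, for which the following holds at period $2\pi/k$.}

{\it (i) The GPE has an exact solution $U(t)$ that tends to $f$ as $t\to-\infty$. Put $v=\Gamma\Omega/(kB)$. For every sufficiently negative $t$ there is a plane $z=z(t)$, with $z(t)^2=O(\ln|t|)$, in which $U$ has no zeros for $|y|\le v|t|-C\ln|t|$. In that plane, once per period and on each side of the axis, there is a contractible closed curve of circulation $+2\pi$ on which}
\begin{equation}
|y|=v|t|+O(\ln|t|). \label{front}
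\end{equation}

{\it (ii) Let $\chi\in\Sigma^3$ lie outside a certain closed subspace of real codimension two. For all small $\delta>0$, the solution starting from $f+\delta\chi$ has two such rows of vortices at a time $t_\delta=\Gamma^{-1}\ln(1/\delta)+O(1)$. The curves enclosing them do not depend on $\delta$.}

Seeds $\chi$ with bounded support in $(y,z)$ are dense, and for them the initial state has no zeros anywhere when $\delta$ is small. The difficulty in the proof is that zeros form where the perturbation is as large as $f$, so linear theory alone cannot locate them. We construct $U$ to all orders and control every order in the Gaussian tail. Expansions in powers of $e^{\Gamma t}$ are a familiar tool for nonlinear instability \cite{Grenier}, as is working near the edge of an unstable band \cite{RT}.

From now on we use units with $\Omega=1$. Set $a=kB$ and $\kappa=\omega^2k^2/2>0$. On the harmonic $e^{ijkx}$, $H$ acts as $-\frac12\nabla_\perp^2+V_j$, with
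\[
V_j=\tfrac12(y+ja)^2+j^2\kappa+\tfrac12\omega_z^2z^2 .
\]
Thus $\lambda_-(k)\ge\kappa-\Delta$, and $k_*=\sup\cK$ is finite. We take $k\in\cK$ close to $k_*$. By Eq.~(\ref{order}), $H_+>0$ on all harmonics. The operator $H_-$ has one negative eigenvalue on each of $j=\pm1$, because $\lambda_-(k_*)=0$ is simple. It is nonnegative on the other harmonics, because $2k>k_*$.

Let $(p_1,q_1)$ be the real mode given by Lemma 1 for $H_\pm(k)$, and normalize $u=p_1+iq_1$. The growing perturbation is
\begin{equation}
U_1=u\,e^{ikx}+(Pu)\,e^{-ikx},\qquad\big(-\tfrac12\nabla_\perp^2+V_1-\mu-i\Gamma\big)u=-f^2(2u+P\bar u). \label{mode}
\end{equation}
As $k\to k_*$, Eq.~(\ref{small}) gives $\Gamma\to0$, and so $p_1=-\Gamma H_+^{-1}q_1\to0$. Since $\ip{q_1}{H_-q_1}<0$, the gap above $\lambda_-$ forces $u\to iu_*$ in $L^2$, after a choice of sign. Here $u_*>0$ is the ground state of $H_-(k_*)$. Elliptic regularity also keeps $\|u\|_\infty$ bounded.

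Write Eq.~(\ref{lin}) as $\dot\phi=\cA\phi$, with $\phi=p+iq$. The variable $\tilde q=H_+^{-1/2}q$ obeys $\partial_t^2\tilde q=-M\tilde q$, where $M=H_+^{1/2}H_-H_+^{1/2}$ is self-adjoint. The only negative eigenvalue of $M$ is $-\Gamma^2$, and it is double. For large $C$, the quantity $\|\partial_t\tilde q\|^2+\ip{\tilde q}{(M+C)\tilde q}$ is equivalent to $\|\phi\|^2_{\Sigma^1}$. The spectral theorem therefore gives
\begin{equation}
\|e^{t\cA}-e^{\Gamma t}\Pi\|\le C(1+t),\qquad t\ge0, \label{semi}
\end{equation}
where $\Pi$ projects onto the real plane formed by the multiples of the translates of $U_1$. The bound holds on $\Sigma^1$. By commutation it also holds on $\Sigma^3$, which is the domain of $\cA$ in $\Sigma^1$.

We now put $U=\sum_{m\ge0}s^mU_m$, with $s=e^{\Gamma t}$ and $U_0=f$. The GPE becomes
\begin{equation}
(m\Gamma-\cA)U_m=-i{\sum}'\,U_{m_1}\bar U_{m_2}U_{m_3},\qquad m\ge2, \label{rec}
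\end{equation}
where the primed sum runs over $m_1+m_2+m_3=m$ with all $m_i<m$. By Eq.~(\ref{semi}), $(m\Gamma-\cA)^{-1}$ is bounded on $\Sigma^3$ uniformly in $m\ge2$. The series $\sum_{m\ge1}\|U_m\|s^m$ is therefore majorized, term by term, by the solution of
\begin{equation}
\mathcal B=Cs+C(\mathcal B^2+\mathcal B^3),\qquad\mathcal B(0)=0. \label{major}
\end{equation}
That solution is analytic near $s=0$. Hence $\|U_m\|_{\Sigma^3}\le C^{m+1}$, and $U$ solves the GPE for sufficiently negative $t$. By induction $U_m=\sum_{|j|\le m}u_{m,j}e^{ijkx}$, and $U$ is invariant under $(x,y)\to(-x,-y)$.

To estimate the tails, let $N_m=\sum_j|u_{m,j}|$. We apply Kato's inequality \cite{Kato}, $\nabla^2|u|\ge\re[(\bar u/|u|)\nabla^2u]$, to each harmonic of Eqs.~(\ref{mode}) and (\ref{rec}). The imaginary term $im\Gamma$ drops out. On summing over $j$, the terms $2f^2|u_{m,j}|-f^2|u_{m,-j}|$ add up to $f^2N_m\ge0$ and can be discarded. We obtain, in the sense of distributions,
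\begin{equation}
\mathcal L_mN_m\le{\sum}'N_{m_1}N_{m_2}N_{m_3},\qquad\mathcal L_m=-\tfrac12\nabla_\perp^2+\min_{|j|\le m}V_j-\mu . \label{kato}
\end{equation}
For $m=0,1$ the right side is zero.

Fix $0<\theta<\min(\kappa/8,\omega_z/4,\Delta)$ and set
\[
\nu_0=\Delta+\theta,\qquad\nu_1=\Delta-\kappa+\theta,\qquad\nu_m=\Delta-\tfrac32m\kappa\quad(m\ge2).
\]
With $\xi=|y|-ma$ and a large constant $R$, define the barriers
\[
w_m=G_m(y)\,e^{-(\omega_z-\theta)z^2/2},\qquad
G_m=\begin{cases}1,&\xi\le R,\\(\xi/R)^{\nu_m}e^{-(\xi^2-R^2)/2},&\xi\ge R.\end{cases}
\]
We claim that $\mathcal L_mw_m\ge\frac14\theta w_m$ outside the box $\{\xi\le R,\ |z|\le R\}$, with the same $R$ for all $m$.

In the region $\xi>R$, put $d=m-|j|$. Then $|y+ja|\ge\xi+d$, and differentiation gives
\[
\frac{\mathcal L_mw_m}{w_m}\ge\nu_m-\Delta+S_m-\frac\theta2-\frac{\nu_m(\nu_m-1)}{2\xi^2},\qquad S_m=\min_{|j|\le m}\big(daR+\tfrac12d^2a^2+j^2\kappa\big).
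\]
If $aR\ge4\kappa$, then $S_0=0$ and $S_1=\kappa$. For $m\ge2$ we have both $S_m\ge2m\kappa$ and $S_m\ge cm^2$, with $c$ independent of $R$. The right side is thus at least $\theta/2-C/R^2$ for $m\le1$, and at least $S_m/4-\theta/2-Cm^2/R^2$ for $m\ge2$. Both exceed $\theta/4$ for large $R$. In the region $\xi<R$, $|z|>R$, the ratio is at least $\frac12[\omega_z^2-(\omega_z-\theta)^2]R^2-\mu$, which is large. At $\xi=R$ the slope of $G_m$ jumps downwards, and this contributes a positive measure. The claim follows.

For large $R$ we also have $w_{m-1}\le w_m\le1$. Indeed, for $\xi\ge R$,
\[
G_{m-1}/G_m=(1+a/\xi)^{\nu_{m-1}}(\xi/R)^{\nu_{m-1}-\nu_m}e^{-a\xi-a^2/2},
\]
and both exponents are bounded above uniformly in $m$. Inside the box, $N_m\le C^{m+1}w_m$ by the $\Sigma^3$ bound. Outside it the potential of $\mathcal L_m$ is positive, and $N_m$ vanishes at infinity. The maximum principle then shows, inductively, that $\beta_m=\sup N_m/w_m$ satisfies
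\[
\beta_m\le C^{m+1}+\frac4\theta{\sum}'\beta_{m_1}\beta_{m_2}\beta_{m_3}.
\]
The majorant~(\ref{major}), with its first term replaced by a geometric series, gives $N_m\le C^{m+1}w_m$.

The same comparison improves the bound on $u$ for $y\ge0$. There $V_1\ge V_0$, so $\mathcal L_0|u|\le f^2|Pu|\le Cw_0$. On $y=0$ we have $|u|\le Cw_1=Cw_0$. Hence
\begin{equation}
|u|\le Cw_0\qquad\text{for }y\ge0. \label{side}
\end{equation}

We also need a lower bound on $f$. For large $R$, the function $w=(R^2+y^2)^{(\Delta-\theta)/2}e^{-(y^2+\omega_zz^2)/2}$ obeys $Lw\le(f^2-\theta+C/R^2)w\le0$ outside a compact set. Choose $C'$ so that $w<C'f$ on that set. Testing against $(w-C'f)_+$ shows that this function lies in $\ker L$. It vanishes on the compact set, so it is zero, and $f\ge cw$.

Write $\langle y\rangle=(1+y^2)^{1/2}$. For $m\ge1$ we have $G_m\le C^m\langle y\rangle^{\nu_m}e^{ma|y|-y^2/2}$. For $\xi\ge R$ this holds because $1\le\langle y\rangle/\xi\le Cm$ and $(Cm)^{|\nu_m|}e^{-m^2a^2/2}$ is bounded. For $\xi\le R$ it holds because $ma|y|-y^2/2\ge ma|y|/4-C$ and $\nu_m\ge-2m\kappa$. Altogether,
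\begin{equation}
\frac{N_m}{f}\le C^m\langle y\rangle^{\nu_m-\Delta+\theta}\,e^{ma|y|}\,e^{\theta z^2/2},\qquad m\ge1. \label{ratio}
\end{equation}

The next step is to show that the first harmonic nearly saturates this bound. Let $r(\xi)=\int u\,e^{-\omega_zz^2/2}dz$, evaluated at $y=-\xi-a$. By Eq.~(\ref{mode}) and $f\le Cw_0$,
\[
-\tfrac12r''+\big(\tfrac12\xi^2-\nu-\tfrac12\big)r=O(e^{-\xi^2}),\qquad\nu=\Delta-\kappa+i\Gamma,
\]
as $\xi\to+\infty$, uniformly for $k$ near $k_*$. The homogeneous equation has parabolic cylinder solutions $r_1\sim\xi^\nu e^{-\xi^2/2}$ and $r_2\sim\xi^{-\nu-1}e^{\xi^2/2}$. Variation of constants gives $r=A(k)\,r_1+O(e^{-\xi^2})$, again uniformly.

Suppose that $A$ vanished along a sequence $k\to k_*$. Then the corresponding projection $r_*$ of $u_*$ would be $O(e^{-\xi^2})$. However, $u_*>0$ and $(-\frac12\nabla_\perp^2+V_1-\mu+2f^2)u_*=f^2Pu_*\ge0$. So $r_*>0$ and $-r_*''+(\xi^2+C)r_*\ge0$, and comparison gives $r_*\ge c\,\xi^{-C}e^{-\xi^2/2}$ for large $\xi$. This contradiction shows that $A(k)\ne0$ for all $k\in\cK$ close enough to $k_*$. These are the wave numbers of the theorem, and we fix one of them.

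We can now locate the vortices. For very negative $t$, let $Y$ be the large solution of $se^{aY}=Y^{9\kappa/8}$. Then $Y=\Gamma|t|/a+O(\ln|t|)$. Since $A\ne0$, there is a height $z=z(t)$ at which
\[
|u(-Y,z)|\ge c\,Y^{\Delta-\kappa}e^{aY-Y^2/2}e^{-\omega_zz^2/4}.
\]
Comparing this with $|u|\le Cw_1$, and using $\theta<\omega_z/4$, gives $e^{\theta z^2/2}\le CY^\theta$. Comparing it with $f\le Cw_0$ shows that $\Lambda(y)=su/f$, evaluated at this height, satisfies $|\Lambda(-Y)|\ge cY^{\kappa/8-\theta}\to\infty$.

For $-Y\le y\le0$, Eq.~(\ref{ratio}) bounds all the higher orders together:
\[
\sum_{m\ge2}\frac{s^mN_m}{f}\le CY^{2\theta}\sum_{m\ge2}\big(CY^{-3\kappa/8}\big)^m\longrightarrow0 .
\]
Equation~(\ref{side}) gives $s|Pu|/f\le CsY^{3\theta}\to0$. Therefore, uniformly in $x$ and in $-Y\le y\le0$,
\begin{equation}
U/f=1+\Lambda(y)e^{ikx}+o(1). \label{two}
\end{equation}

By Eq.~(\ref{ratio}), $|\Lambda|<\frac12$ for $|y|\le Y-C\ln Y$, so $U$ has no zeros there. Between that region and $y=-Y$, choose $y_1<y_2$ with $|\Lambda(y_1)|=2$, $|\Lambda(y_2)|=\frac12$, and $\frac12\le|\Lambda|\le2$ in between. Consider the counterclockwise boundary of the region
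\[
y_1\le y\le y_2,\qquad0\le kx+\arg\Lambda(y)\le2\pi .
\]
On its two sides $1+\Lambda e^{ikx}$ is positive. Along $y=y_1$ it circles the origin once, and along $y=y_2$ it does not. Its modulus is at least $\frac12$ throughout, so the error in Eq.~(\ref{two}) does not change the winding. The circulation is $+2\pi$. The symmetry $(x,y)\to(-x,-y)$ supplies the second row, and restoring the units gives Eq.~(\ref{front}). This proves (i).

For (ii), the exceptional subspace is $\ker\Pi$. After a translation and a rescaling of $\delta$ we may assume $\Pi\chi=U_1$. Fix a time $t_1$ at which (i) applies, and put $t_\delta=t_1+\Gamma^{-1}\ln(1/\delta)$. The difference $\psi(t)-U(t+\Gamma^{-1}\ln\delta)$ starts from $\delta(1-\Pi)\chi+O(\delta^2)$. Write its $\Sigma^3$ norm as $\delta e^{\Gamma t}D(t)$. For $t\le t_\delta$ we have $\delta e^{\Gamma t}\le C$, and Duhamel's formula with Eq.~(\ref{semi}) gives
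\[
D(t)\le C(1+t)e^{-\Gamma t}+C\int_0^t\delta e^{\Gamma\tau}(1+D)^2D\,d\tau .
\]
As long as $D$ stays below a fixed large constant, Gronwall's inequality bounds the integral by $C\delta t_\delta^2$. For small $\delta$ that constant is therefore never reached. It follows that $\|\psi(t_\delta)-U(t_1)\|_{\Sigma^3}=O(\delta\ln^2\delta)$. The circulations of $\psi(t_\delta)$ around the fixed curves of $U(t_1)$ are thus $2\pi$, and Theorem 2 is proved.

We finally restore the confinement along $x$. We keep $\Omega=1$, $\omega_z$ and $\mu$ fixed, so that $\omega^2=1-B^2$, and let $\eta\to0$. The local chemical potential is $\mu_x=\max(\mu-\frac12\eta^2x^2,E_0)$. Let $F(x,\cdot)$ and $L_x$ be the channel profile and the operator $L$ at $\mu_x$, with $F=0$ where $\mu_x=E_0$. Completing the square, in the spirit of Ref.~\cite{LM}, gives the exact decomposition
\begin{gather}
\cE+\tfrac12\int F^4=\cD+BJ,\qquad J=\int y\im(\bar\psi\,\partial_x\psi), \label{split}\\
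\cD=\int dx\,\Big[\tfrac12\|\partial_x\psi\|^2+\ip{\psi}{L_x\psi}+\big(\mu_x-\mu+\tfrac12\eta^2x^2\big)\|\psi\|^2+\tfrac12\big\||\psi|^2-F^2\big\|^2\Big].\nonumber
\end{gather}
Norms and inner products under $\int dx$ are transverse. All four terms of $\cD$ are nonnegative, so $\cD$ measures the departure from the vortex-free profile $F$. The critical field is that of the most vulnerable cross-section,
\begin{equation}
B_c=\inf_{E_0<\mu'\le\mu}b(\mu'), \label{Bc}
\end{equation}
and $0<B_c<1$ by Eq.~(\ref{bounds}). From here on, $o(1)$ refers to $\eta\to0$ and is uniform in $\psi$.

{\it Theorem 3. There is a field $B_1\in(B_c,1)$ such that, for each $B<B_1$ and all small $\eta>0$, the GPE has a stationary state $\Psi$ with $\cD[\Psi]=o(1)$ and the following properties.}

{\it (i) If $B<B_c$, then $\Psi$ is a local minimizer of $\cE$ and has no exponentially growing mode. Every solution with $\cD[\psi(0)]\le c$ satisfies $\cD[\psi(t)]\le C\cD[\psi(0)]+o(1)$ at all times, with $c$ and $C$ independent of $\eta$.}

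{\it (ii) If $B_c<B<B_1$, then $\Psi-F\to0$ uniformly wherever $\mu_x$ is bounded away from $E_0$, and $\Psi$ has a purely growing mode. For small $\delta$ and $\eta<\eta(\delta)$, there is also a perturbation of amplitude $O(\delta)$ that adds no zeros to $\Psi$ and nucleates vortices. After a time $O(\ln(1/\delta))$ they lie in a region that was initially free of zeros, whose size and distance from the axis are independent of $\delta$ and $\eta$.}

The proof rests on a nonlinear version of Eq.~(\ref{coer}) that is uniform up to the tips of the cloud.

{\it Lemma 2. Let $B<B'\le1$. Suppose that $K_\pm+kB'y+\frac12k^2\ge0$ for all $k$ and all $\mu'\in(E_0,\mu]$. Then there are $c,d_0>0$ such that $\cD\le d_0$ implies}
\begin{equation}
c\cD-o(1)\le\cD+BJ\le C\cD+o(1). \label{barrier}
\end{equation}
{\it If the hypothesis holds only for $K_+$, the conclusion holds for states with $T\psi=\psi$.}

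To see this, write $F=\sqrt n\,e$, where $e$ is the normalized positive ground state of $L_x$. The implicit function theorem, applied to $(h+ne^2-\mu')e=0$ with $\|e\|=1$, shows that $e$ and $\mu'$ are smooth in $n\ge0$. We have $d\mu'/dn=\int e^4>0$ at $n=0$, and $dn/d\mu'=2\ip{f}{(L+2f^2)^{-1}f}>0$ elsewhere. Hence $\partial_xn$ and $\partial_xe$ are $O(\eta)$ on an interval of length $O(1/\eta)$ and vanish outside it. Their $L^2$ norms are $o(1)$.

Decompose $\psi=\alpha(x)e+\phi$ with $\ip{e}{\phi}=0$, and put $\sigma=|\alpha|^2-n$. Then
\begin{equation}
\alpha'=\ip{e}{\partial_x\psi}+\ip{\partial_xe}{\phi},\qquad|\psi|^2-F^2=\sigma e^2+2e\re(\bar\alpha\phi)+|\phi|^2 . \label{dec}
\end{equation}
The spectral gap of $L_x$ is uniform in $x$, so $\int dx\,(|\alpha'|^2+\ip{\phi}{h\phi})\le C\cD$. H\"older's inequality gives $|\alpha|^2\le C(1+\||\psi|^2-F^2\|)$. Thus $\alpha$ is bounded on average over each unit interval, and hence is bounded. It follows that $\alpha\,\partial_xe$ is $o(1)$ in $L^2$. This bounds $\partial_x\phi$, the Sobolev inequality then bounds $\phi$ in $L^4$, and Eq.~(\ref{dec}) bounds $\sigma$. We find
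\[
\cN=\int dx\,\big(|\alpha'|^2+\sigma^2+\ip{\phi}{h\phi}+\|\partial_x\phi\|^2\big)\le C\cD+o(1),\qquad\sup\sigma^2\le2\|\sigma\|\,\|\sigma'\|\le C\cD+o(1).
\]
Since $\ip{e}{ye}=0$, an integration by parts gives $J=\int dx\,\im\ip{y\phi}{2\alpha'e+\partial_x\phi}+o(1)$. This proves the upper bound in Eq.~(\ref{barrier}). It also gives $\cD+B'J\ge Q-C\cN^{3/2}-o(1)$, where
\[
Q=\int dx\,\Big[\tfrac12\|\alpha'e+\partial_x\phi\|^2+\ip{\phi}{L_x\phi}+\tfrac12\|\sigma e^2+2e\re(\bar\alpha\phi)\|^2+B'\im\ip{y\phi}{2\alpha'e+\partial_x\phi}\Big].
\]

We regard $Q$ as a quadratic form in $(\alpha',\sigma,\phi)$, with $\bar\alpha$ as a coefficient. Take a partition of unity $\sum_i\zeta_i^2=1$ on intervals of length $\ell\ge1$, with bounded overlap and $|\zeta_i'|\le C/\ell$. Up to an error $C\cN/\ell$, $Q$ is the sum of its values on the triples $\zeta_i(\alpha',\sigma,\phi)$. On each interval we freeze $n$, $e$ and $L_x$, at a total cost $o(1)$. There are two cases, according to whether $n$ exceeds a small number $n_0$.

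If $n\le n_0$, we drop the third term of $Q$ and replace $e$ and $L_x$ by their values at $n=0$. The total cost is $Cn_0\cN$. What remains is the form of $h-E_0+kB'y+\frac12k^2$ on the Fourier transform of $\tilde\psi=(\int^x\zeta_i\alpha')e+\zeta_i\phi$. It is nonnegative because $B'\le1$.

If $n>n_0$, a constant phase rotation brings $\alpha$ within $C(n_0)\sqrt{\ell d_0}+o(1)$ of $\sqrt n$ throughout the interval. We replace the coefficient $\bar\alpha$ by $\sqrt n$. Using $\sigma'=2\re(\bar\alpha\alpha')-\partial_xn$, we also replace $\zeta_i\re\alpha'$ by $(\zeta_i\sigma)'/(2\sqrt n)$. The total cost is $C(n_0)(\ell^{-1}+\sqrt{\ell d_0})\cN+o(1)$. What remains is exactly the quadratic part of the channel energy, at field $B'$, on
\[
\tilde\psi=\Big(\frac{\zeta_i\sigma}{2\sqrt n}+i\int^x\zeta_i\im\alpha'\Big)e+\zeta_i\phi .
\]
It is nonnegative by hypothesis. In both cases only the derivative of the indefinite integral enters the form, so that integral can be returned to zero over a long distance at arbitrarily small cost. If $T\psi=\psi$, then $\alpha$ is real, the phase rotation is $\pm1$, and $T\tilde\psi=\tilde\psi$. Only $K_+$ is then involved.

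We choose $n_0$ small, then $\ell$ large, and then $d_0$ small. This gives $\cD+B'J\ge-\tau\cD-o(1)$ for any prescribed $\tau>0$. Lemma 2 follows from $\cD+BJ=(1-B/B')\cD+(B/B')(\cD+B'J)$.

By Eq.~(\ref{order}), the full hypothesis of Lemma 2 holds at $B'=B_c$. The hypothesis for $K_+$ holds at some $B'=B_1\in(B_c,1)$. Indeed, Eq.~(\ref{bounds}) gives $b(\mu')\to1$ as $\mu'\to E_0$, which covers a neighborhood of $E_0$. Large $|k|$ are covered by $\lambda_+\ge\frac12(1-B'^2)k^2-\Delta$. On the remaining compact set of $(k,\mu')$, Eq.~(\ref{order}) makes $\lambda_+$ strictly positive at $B_c$, and hence at slightly larger fields.

The real trial state $(\sqrt n-\eta)_+e$ has $J=0$. It also has $\cD=O(\eta\ln(1/\eta))$, because $\sigma=O(\eta)$ on the cloud and $\int|\alpha'|^2\le C\eta\int_{\eta^2}^{n(0)}dn/n$. We minimize $\cE$ over the set $\cD\le d_0$, imposing $T\psi=\psi$ when $B\ge B_c$. For fixed $\eta$ this set is bounded and weakly closed in $\Sigma^1$, and $\cE$ is weakly lower semicontinuous, so a minimizer $\Psi$ exists. By Eq.~(\ref{barrier}), $\cD[\Psi]=o(1)$, so the constraint $\cD\le d_0$ is inactive. Since the gradient of $\cE$ commutes with $T$, $\Psi$ is stationary in both cases. For $B<B_c$ its second variation is nonnegative, which excludes growing modes as in Lemma 1. Conservation of $\cE$ and Eq.~(\ref{barrier}) give the rest of (i).

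For (ii), minimality among $T$-symmetric states gives $H_+\ge0$. Call an interval on which $\mu_x-E_0$ exceeds a fixed positive constant a bulk interval. There $\alpha$ is real and $\alpha^2=n+o(1)$, so we may take $\alpha>0$. The bound on $\cN$ then gives $\Psi-F\to0$ in $L^2$. Kato's inequality for the magnetic Laplacian gives $|\Psi|^2\le\mu$, and $F$ solves the stationary equation in the bulk with an $L^2$ error $O(\eta^{1/2})$.

Interior elliptic estimates now give $\Psi-F\to0$ in $\Sigma^2$ on bulk intervals, and hence uniformly there. They also bound $\Psi$ in $\Sigma^2$ on every slab of unit length. These estimates are uniform in $\eta$, because the graph norm of $H$ is uniformly equivalent to the $\Sigma^2$ norm. That equivalence follows from the case $\eta=0$ and the inequality $2\re\ip{H|_{\eta=0}\phi}{x^2\phi}\ge-\|\phi\|^2$.

Choose $\mu'$ with $b(\mu')<B$, and a point $x_\eta$ at which $\mu_x=\mu'$. On any fixed length around $x_\eta$, the operators $H_\pm$ differ from those of the channel by $o(1)$ in norm. There is therefore a fixed $q$, centered at $x_\eta$ and of bounded support in $x$, with $\ip{q}{H_-q}\le-c$. To apply Lemma 1 we must remove its component in $\ker H_+$.

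In the channel, $H_+\ge(1-B/B_1)K_+\ge c$. Let $\zeta$ be a cutoff of length $\ell$ that equals one on the support of $q$. For $p\in\ker H_+$ and small $\eta$,
\[
c\|\zeta p\|^2\le\ip{\zeta p}{H_+\zeta p}=\tfrac12\|\zeta'p\|^2\le C\ell^{-2}\|p\|^2 .
\]
The projection of $q$ onto $\ker H_+$ is thus $O(1/\ell)$. On that kernel $H_-=-2\Psi^2P$ is bounded by $2\mu$. For large $\ell$, subtracting the projection leaves $\ip{q}{H_-q}$ negative, and Lemma 1 gives the growing mode.

To obtain the vortices, take $\chi$ and $t_\delta$ from Theorem 2 for the channel at $\mu'$, with $\chi$ smooth and of bounded support in $(y,z)$. Let $X=\eta x$. Let $0\le\varrho(X)\le1$ be a smooth bump supported in the bulk and equal to one at $\eta x_\eta$. For each $X$, let $F+\varphi(t,X)$ solve the periodic channel problem at the local chemical potential, with $\varphi(0,X)=\delta\varrho(X)\chi$. At $\mu'$ these solutions exist up to $t_\delta$ for all seed amplitudes in $[0,\delta]$, by the proof of Theorem 2. If the bump is narrow enough, they therefore exist up to $t_\delta$ for every $X$ and depend smoothly on $X$ in $\Sigma^3$.

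Evaluate $\varphi$ at $X=\eta x$, with periodic coordinate $x-x_\eta$. Then $\Psi+\varphi$ solves Eq.~(\ref{gpe}) up to two residuals. The first comes from derivatives in $X$. It is $O(\eta)$ over a length $O(1/\eta)$, and so is $O(\eta^{1/2})$ in $\Sigma^2$. The second comes from replacing $F$ by $\Psi$ in the cubic term. Each of its terms contains both $\varphi$ and $\Psi-F$, so it is $o(1)$ in $\Sigma^2$.

The bounds on unit slabs make the cubic term Lipschitz in $\Sigma^2$ near $\Psi+\varphi$, uniformly in $\eta$. By Gronwall's inequality, the true solution with the same initial data stays within $o(1)$ of $\Psi+\varphi$ up to time $t_\delta$. Near $x_\eta$ it therefore converges uniformly to the channel solution of Theorem 2(ii) and inherits its circulations. Initially it is close to $f+\delta\chi$ there, and so has no zeros in the bounded region that the curves enclose. The seed adds no zeros elsewhere, since $|\Psi|\ge c$ on its support. This completes the proof of Theorem 3.

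For elongated condensates, the scenario proposed in Ref.~\cite{Taylor} is thus a consequence of the GPE itself. The vortex-free state is protected by its energy below the field given by Eqs.~(\ref{b}) and (\ref{Bc}). Immediately above that field it is dynamically unstable, and arbitrarily weak perturbations produce vortices. The energetic and dynamical criteria agree here because of the ordering~(\ref{order}), which holds from the LLL to the TF regime.

The results have several limits. We have not quantified how small $\eta$ must be, so we make no numerical prediction for the trap of Ref.~\cite{Lin}. In a finite trap we construct the stationary state only up to $B_1$. The criterion $B>b$ is exact at each parameter value, but we have not shown that a ramp at fixed $\omega$ crosses it only once. Nucleation is proved for wave numbers near the edge of the unstable band. Finally, we follow the vortices to a distance, and hence a background density, that does not depend on the seed amplitude. Their later motion into the dense core and their ordering into a lattice remain open.

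\end{document}
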